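\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mn}[2]{|\!|\!| #1 |\!|\!|_{#2}}
\newcommand{\Xop}{\mathfrak{X}_n}
\newcommand{\asp}{\alpha_{\mathrm{sp}}}
\newcommand{\bra}{\beta_{\mathrm{ra}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Test}{\mathcal{T}}
\newcommand{\tr}[2]{\langle\!\langle #1,\, #2 \rangle\!\rangle}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\LARGE\bf Restricted strong convexity by hyperplane rounding:\\[4pt]
An elementary proof for weighted matrix completion}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Negahban and Wainwright that
weighted entrywise sampling is restricted strongly convex on matrices
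of controlled spikiness and approximate rank. The known proofs combine
concentration for suprema, symmetrization, a contraction inequality, a
matrix concentration inequality and peeling. Ours uses a scalar
Chernoff bound for an explicit countable family of test matrices, and
a mean and variance calculation showing that the entrywise square of
any bounded matrix dominates a suitable average of test matrices. The
argument is self-contained and has explicit constants. It also removes
the logarithmic factor from the constraint set, after which the
threshold defining that set is optimal up to a constant.
\end{abstract}

\section{Introduction}

In matrix completion, one estimates a large matrix from noisy
observations of a few randomly chosen entries. The least-squares loss
for this problem is flat in every direction that vanishes on the
sample. Error bounds therefore rest on showing that the loss is curved
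in the directions that an estimation error can actually take, a
property called \emph{restricted strong convexity}
(RSC)~\cite{NRWY12}. The main theorem of Negahban and
Wainwright~\cite[Theorem~1]{NW} establishes this property, with high
probability, for all matrices that are neither too spiky nor too far
from low rank.

Their proof was later streamlined, for variants of the statement, by
Klopp~\cite{Klopp14} and in the book of Wainwright~\cite{Wai19}. All
three arguments treat the problem as one about the supremum of an
empirical process, and reduce it through several general theorems to
the operator norm of a sparse random matrix. Liu and Weng~\cite{LW24}
sharpen the outcome by using a stronger operator norm bound within the
same scheme. We return to these papers in Section~\ref{SecCompare}.

In this paper, we show that none of this machinery is needed. The
quantity to be bounded is a linear functional, with non-negative
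coefficients, of the squared entries of a matrix $\Gamma$. Lower bounds
for such a functional are preserved by averaging and by increasing
entries. It thus suffices to find a small family of test matrices
whose averages lie entrywise below $(\Gamma_{jk}^2)$ and retain a fixed
fraction of its sum. We obtain such a family from random hyperplane
rounding~\cite{GW95}, which describes each row and each column by one
integer and a few signs. The resulting bound (Theorem~\ref{ThmRSC})
contains the theorem of~\cite{NW}, for rectangular matrices and general
weights. It also yields their error bound for noisy matrix completion
(Theorem~\ref{ThmEst}).

Section~\ref{SecBackground} sets up the model and recalls the statement
to be proved. Section~\ref{SecMain} presents our results and relates
them to the literature. The error bound is derived in
Section~\ref{SecProofEst}. Section~\ref{SecProofRSC} proves the RSC
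theorem from two lemmas, whose proofs form the appendices, and
Section~\ref{SecDiscuss} contains some closing remarks.

\section{Background and problem formulation}
\label{SecBackground}

We work in the setting of~\cite{NW}, and keep its notation.

\subsection{Weighted sampling and the observation operator}

All matrices to be sampled have size $d_r \times d_c$, and we put
$d := (d_r+d_c)/2$. We exclude the trivial $1 \times 1$ case, so that
$d \geq 3/2$. Let $R$ and $C$ be diagonal matrices whose diagonal
entries satisfy $\sum_j R_j = d_r$, $\sum_k C_k = d_c$ and
$R_j, C_k \geq 1/L$, for a constant $L \geq 1$. Positions
$(j(i),k(i))$, $i = 1,\ldots,n$, are drawn independently, with $(j,k)$
having probability
\[
p_{jk} := \frac{R_j C_k}{d_r d_c} \;\geq\; p := \frac{1}{L^2 d_r d_c}.
\]
Set $X^{(i)} := \sqrt{d_r d_c}\,\varepsilon_i\, e_{j(i)} e_{k(i)}^T$,
where the $\varepsilon_i$ are random signs. The \emph{observation
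operator} $\Xop : \real^{d_r \times d_c} \to \real^n$ has coordinates
$[\Xop(\Delta)]_i := \tr{X^{(i)}}{\Delta}$, where
$\tr{\cdot}{\cdot}$ is the trace inner product.

\subsection{Spikiness, rank and restricted strong convexity}

We write $\mn{\cdot}{F}$, $\mn{\cdot}{1}$ and $\mn{\cdot}{\mathrm{op}}$
for the Frobenius, nuclear and operator norms, and $\|\cdot\|_\infty$
for the largest absolute entry. The weighted norms
$\mn{\Delta}{\omega(F)}$, $\mn{\Delta}{\omega(1)}$ and
$\mn{\Delta}{\omega(\infty)}$ are the corresponding norms of
$\sqrt{R}\,\Delta\sqrt{C}$. For $\Delta \neq 0$, the spikiness and rank
ratios are
\[
\asp(\Delta) := \sqrt{d_r d_c}\;
\frac{\mn{\Delta}{\omega(\infty)}}{\mn{\Delta}{\omega(F)}} \geq 1
\qquad\text{and}\qquad
\bra(\Delta) := \frac{\mn{\Delta}{\omega(1)}}{\mn{\Delta}{\omega(F)}}
\geq 1 .
\]
Theorem~1 of~\cite{NW} provides constants $c_0,c_1,c_2,c_3$ with the
following property. If $n > c_3\, d \log d$, then with probability
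greater than $1 - c_1 \exp(-c_2\, d\log d)$,
\begin{equation}
\label{EqnNW}
\frac{\|\Xop(\Delta)\|_2}{\sqrt n} \geq \frac18 \mn{\Delta}{\omega(F)}
\Big\{ 1 - \frac{128\,\asp(\Delta)}{\sqrt n} \Big\}
\quad\text{whenever}\quad
\asp(\Delta)\,\bra(\Delta) \leq \frac{1}{c_0}\sqrt{\frac{n}{d\log d}}.
\end{equation}
There $L$ is regarded as fixed, and the constants depend on it: the
proof in~\cite[Appendix~D]{NW} takes $c_0$ to be at least a multiple of
$L^2$. Example~\ref{ExL} below shows that some such dependence is
unavoidable.

\section{Main results and their consequences}
\label{SecMain}

We first state the RSC theorem and the error bound that follows from
it. We then examine its sharpness, and compare its proof with earlier
ones.

\subsection{Restricted strong convexity with explicit constants}

\begin{theorem}
\label{ThmRSC}
Let $n \geq 1$ and $t > 0$. With probability greater than $1-e^{-t}$,
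every non-zero $\Delta \in \real^{d_r \times d_c}$ satisfies
\begin{equation}
\label{EqnGeneral}
\frac{\|\Xop(\Delta)\|_2^2}{n} \geq \mn{\Delta}{\omega(F)}^2
\bigg\{ \frac{1}{\pi^2}
- 8L\,\asp(\Delta)\,\bra(\Delta)\sqrt{\frac dn}
- L^2 \asp^2(\Delta)\,\frac{32d+2t}{n} \bigg\}.
\end{equation}
If $t \geq 2d/5$, then on the same event
\begin{equation}
\label{EqnRSC}
\frac{\|\Xop(\Delta)\|_2}{\sqrt n} \geq \frac18 \mn{\Delta}{\omega(F)}
\quad\text{whenever}\quad
\asp(\Delta)\,\bra(\Delta) \leq \frac{1}{160L}\sqrt{\frac nt}.
\end{equation}
\end{theorem}

Since $\log d \geq \log(3/2) > 2/5$, we may take $t = d\log d$. This
proves~\eqref{EqnNW} with
\[
c_0 = 160L, \qquad c_1 = c_2 = 1,
\]
with no condition on $n$, and with the factor in braces replaced by
one. The choice $t = d$ removes the logarithm from the constraint set,
with failure probability less than $e^{-d}$.

One can also keep $c_0$ free of $L$. Given any $c_0 > 0$, put
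$c_2 = (c_0/(160L))^2$ and $t = c_2\, d\log d$. Then~\eqref{EqnRSC}
gives~\eqref{EqnNW} as soon as $\log d \geq 2/(5c_2)$, and the finitely
many smaller values of $d$ are absorbed into $c_1$.

\subsection{Consequences for noisy matrix completion}

Suppose that we observe $y = \Xop(\Theta^*) + \nu\xi$, where
$\xi \in \real^n$ is noise, $\nu \geq 0$, and
$\mn{\Theta^*}{\omega(\infty)} \leq \alpha^*/\sqrt{d_r d_c}$. For
$\lambda_n > 0$, the estimator of~\cite{NW} is any
\[
\widehat\Theta \in
\arg\min_{\mn{\Theta}{\omega(\infty)} \leq \alpha^*/\sqrt{d_r d_c}}
\Big\{ \frac{1}{2n}\|y - \Xop(\Theta)\|_2^2
+ \lambda_n \mn{\Theta}{\omega(1)} \Big\}.
\]

\begin{theorem}
\label{ThmEst}
The following holds with probability greater than $1-e^{-d}$. If
\[
\lambda_n \geq 2\nu\,
\mn{\tfrac1n \textstyle\sum_{i=1}^n \xi_i R^{-1/2} X^{(i)} C^{-1/2}}
{\mathrm{op}},
\]
then for every integer $r \geq 1$ the error
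$\Delta = \widehat\Theta - \Theta^*$ obeys
\[
\mn{\Delta}{\omega(F)}^2 \leq
256 \max\Big\{ \lambda_n,\; 5L\alpha^* \sqrt{\tfrac dn} \Big\}
\Big[ \sqrt{2r}\,\mn{\Delta}{\omega(F)}
+ \sum_{s>r} \sigma_s(\sqrt R\,\Theta^*\sqrt C) \Big].
\]
\end{theorem}

Here $\sigma_1 \geq \sigma_2 \geq \cdots$ denote singular values. This
is Theorem~2 of~\cite{NW}, with $\sqrt{d/n}$ in place of
$\sqrt{(d\log d)/n}$ and a smaller failure probability.

\subsection{Sharpness of the constraint set}

Two examples show that the threshold in~\eqref{EqnRSC} has the correct
dependence on $n/d$ (for $t=d$) and on $L$. In both, $d_r = d_c = d$.

\begin{example}
Take uniform sampling with $d/4 \leq n \leq d^2/4$, and let
$s = \lfloor d^2/(4n) \rfloor$. The first $s$ rows receive at most $d/4$
samples on average. So with probability at least $1/2$, at least $d/2$
columns contain no sample in those rows. Let $\Delta$ be the indicator
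of the rectangle formed by these rows and columns. Then
$\Xop(\Delta) = 0$, although $\bra(\Delta) = 1$ and
$\asp(\Delta) \leq \sqrt{2d/s} \leq 4\sqrt{n/d}$.
\hfill$\diamondsuit$
\end{example}

\begin{example}
\label{ExL}
Given $c_1,c_2,c_3$, fix $d \geq 2$ with
$c_1 \exp(-c_2\, d\log d) < 1/2$. Let $L$ be an even integer, take
weights with $R_1 = C_1 = 1/L$, and set $n = L^2d^2/2$. The matrix
$\Delta = e_1e_1^T$ has $\asp(\Delta) = d$ and $\bra(\Delta) = 1$, and
$\Xop(\Delta) = 0$ with probability at least $1 - np_{11} = 1/2$. For
large $L$, we have $n > c_3\, d\log d$ and $128d < \sqrt n$.
Hence~\eqref{EqnNW} must exclude $\Delta$, which means that
$c_0 > L/\sqrt{2d\log d}$. Thus if $c_1,c_2,c_3$ do not depend on $L$,
then $c_0$ grows at least linearly in $L$.
\hfill$\diamondsuit$
\end{example}

\subsection{Comparison to other work}
\label{SecCompare}

\subsubsection{Comparison of proofs}

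The proof in~\cite{NW} peels the constraint set into shells, and covers
each shell by a net whose size is bounded by Sudakov minoration. A
concentration inequality handles the points of the net. The difference
between a matrix and its nearest net point is small in Frobenius norm,
but it might still be large on the sample. Ruling this out takes
bounded differences, symmetrization, the Ledoux--Talagrand contraction
inequality and the Ahlswede--Winter bound.

The simplest earlier proofs that we know of are those of
Klopp~\cite[Lemma~12]{Klopp14}, for a variant with general sampling
distributions, and Wainwright~\cite[Theorem~10.17]{Wai19}, for a
two-sided variant with uniform sampling. They dispense with the net,
but still use peeling, a concentration theorem for suprema of empirical
processes, symmetrization, contraction and the matrix Bernstein
inequality. Our proof uses none of the last four, and all that remains
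of peeling is a geometric series in a union bound. Its ingredients are
the singular value decomposition, Markov's inequality, and the
probability that a random line separates two vectors in the plane.

Error rates without the logarithm are already known.
Klopp~\cite{Klopp15} obtained them for Bernoulli sampling. Liu and
Weng~\cite{LW24} obtained them for sampling with replacement from the
matrix concentration theory of Brailovskaya and van
Handel~\cite{BvH24}, assuming upper bounds on the sampling
probabilities and a sample size at least of order
$\min\{d_r,d_c\}\log^4 d$. Both papers also bound the noise term, which
we do not. For the RSC step, Theorem~\ref{ThmRSC} shows that the
logarithm can be removed at every sample size and without any spectral
estimate.

\subsubsection{Origins of the method}

Replacing a function by a random member of a small family, and taking
a union bound over the family, is the method of Schapire et
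al.~\cite{SFBL98} for margin bounds; it is related to Maurey's
empirical method~\cite{Pisier81}. The closest argument of this kind
known to us is the analysis of support vector machines by Gr{\o}nlund,
Kamma and Larsen~\cite{GKL20}, which combines Gaussian projections,
rounding and a union bound over a sequence of finite grids. The arcsine
formula that we use is classical (Sheppard's formula, or Grothendieck's
identity), and underlies the rounding of Goemans and
Williamson~\cite{GW95}. Charikar~\cite{Charikar02} uses such signs as a
sketch for angles, and storing approximate norms alongside a sketch
appears in Alon and Klartag~\cite{AK17}. The factored view of the
nuclear norm is familiar from Srebro et al.~\cite{SRJ04}.

What we add is the test matrix~\eqref{EqnTest}, in which a bound on the
variance of the rounding is subtracted from the squared estimate. The
correction is determined by the same finite description as the
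estimate, so the rounding error never has to be bounded separately on
the sample.

\section{Proof for noisy matrix completion}
\label{SecProofEst}

We deduce Theorem~\ref{ThmEst} from~\eqref{EqnRSC} with $t=d$, by the
standard decomposability argument~\cite{NRWY12,NW}. We may assume that
$\Delta \neq 0$ and $r \leq \min\{d_r,d_c\}$. Put
\[
\Gamma^* := \sqrt R\,\Theta^*\sqrt C, \quad
\Gamma := \sqrt R\,\Delta\sqrt C, \quad
\tau := \sum_{s>r}\sigma_s(\Gamma^*), \quad
M := \sqrt{2r}\,\mn{\Gamma}{F} + \tau .
\]
Comparing the objective at $\widehat\Theta$ and at $\Theta^*$, and using
duality of the nuclear and operator norms on the noise term, gives
\[
\frac{1}{2n}\|\Xop(\Delta)\|_2^2 \leq \frac{\lambda_n}{2}\mn{\Gamma}{1}
+ \lambda_n\big( \mn{\Gamma^*}{1} - \mn{\Gamma^*+\Gamma}{1} \big).
\]
Let $\Gamma^*_r$ be the sum of the first $r$ terms of a singular value
decomposition of $\Gamma^*$. Let $P$ and $Q$ project onto the orthogonal
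complements of the corresponding left and right singular vectors. Write
$\Gamma'' := P\Gamma Q$ and $\Gamma' := \Gamma - \Gamma''$. The matrix
$\Gamma' = (I-P)\Gamma + P\Gamma(I-Q)$ has rank at most $2r$ and is
orthogonal to $\Gamma''$, so
$\mn{\Gamma'}{1} \leq \sqrt{2r}\,\mn{\Gamma}{F}$. Since $\Gamma^*_r$ and
$\Gamma''$ have orthogonal row spaces and orthogonal column spaces,
their nuclear norms add, and
\[
\mn{\Gamma^*+\Gamma}{1}
\geq \mn{\Gamma^*_r}{1} + \mn{\Gamma''}{1} - \tau - \mn{\Gamma'}{1}
\geq \mn{\Gamma^*}{1} + \mn{\Gamma}{1} - 2M .
\]
The last two displays combine to give
\begin{equation}
\label{EqnBasic}
\frac1n\|\Xop(\Delta)\|_2^2 + \lambda_n\mn{\Gamma}{1} \leq 4\lambda_n M .
\end{equation}

\paragraph{Case 1:}
If $\Delta$ satisfies the condition in~\eqref{EqnRSC},
then~\eqref{EqnRSC} and~\eqref{EqnBasic} give
$\mn{\Gamma}{F}^2 \leq 256\lambda_n M$.

\paragraph{Case 2:}
If it does not, then
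\[
\mn{\Gamma}{F}^2 < 160L\sqrt{\frac dn}\;
\sqrt{d_rd_c}\,\|\Gamma\|_\infty\, \mn{\Gamma}{1}
\leq 1280\,L\alpha^*\sqrt{\frac dn}\; M,
\]
because $\sqrt{d_rd_c}\,\|\Gamma\|_\infty \leq 2\alpha^*$, and
$\mn{\Gamma}{1} \leq 4M$ by~\eqref{EqnBasic}. In both cases
Theorem~\ref{ThmEst} follows. \qed

\section{Proof of Theorem~\ref{ThmRSC}}
\label{SecProofRSC}

We restate the claim in terms of a linear functional, introduce the
test matrices, and then average.

\subsection{Reduction to a linear functional}

Under the conditions of~\eqref{EqnRSC}, and since $\bra \geq 1$, the
expression in braces in~\eqref{EqnGeneral} is at least
\[
\frac{1}{\pi^2} - \frac{8\sqrt{5/2}}{160} - \frac{82}{160^2}
> 0.1 - 0.08 - 0.004 > \frac1{64}.
\]
So only~\eqref{EqnGeneral} needs proof. Let $N := np$, and define
\[
S(A) := \frac1n \sum_{i=1}^n \frac{A_{j(i)k(i)}}{p_{j(i)k(i)}}
\qquad\text{for } A \in \real^{d_r \times d_c}.
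\]
This functional is linear, and non-decreasing in each entry of $A$. If
$\Gamma = \sqrt R\,\Delta\sqrt C$, then
$\|\Xop(\Delta)\|_2^2/n = S(\Gamma\circ\Gamma)$, where
$\Gamma\circ\Gamma$ has entries $\Gamma_{jk}^2$. By homogeneity we may
assume that $\|\Gamma\|_\infty = 1$. Then
$L\,\asp(\Delta)\,\mn{\Gamma}{F}/\sqrt n = 1/\sqrt N$, so
that~\eqref{EqnGeneral} reads
\begin{equation}
\label{EqnGoal}
S(\Gamma\circ\Gamma) \geq \frac{\mn{\Gamma}{F}^2}{\pi^2}
- 8\,\mn{\Gamma}{1}\sqrt{\frac dN} - \frac{32d+2t}{N}.
\end{equation}

\subsection{A family of test matrices}

Fix the scale $\eta := 2/\sqrt{Nd}$, and let $m \geq 1$ be an integer.
Label each row $j$ with a positive integer $a_j$ and a vector
$x_j \in \{-1,1\}^m$, and each column $k$ with a positive integer $b_k$
and a vector $w_k \in \{-1,1\}^m$, subject to
\begin{equation}
\label{EqnBudget}
\sum_j a_j + \sum_k b_k = 2md .
\end{equation}
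A labeling determines three matrices:
\begin{equation}
\label{EqnTest}
H_{jk} := \eta\sqrt{a_jb_k}\;\frac{\langle x_j, w_k\rangle}{m},
\qquad
V_{jk} := \frac{\eta^2 a_jb_k}{m},
\qquad
T_{jk} := \min\{H_{jk}^2,1\} - \min\{V_{jk},1\}.
\end{equation}
One should think of $H_{jk}$ as an estimate of $\Gamma_{jk}$, and of
$V_{jk}$ as a bound on its variance. Let $\Test_m$ be the set of all
matrices $T$ obtained in this way. It does not depend on the sample. A
labeling contains $2md$ signs, and the integer $2md$ is an ordered sum
of positive integers in fewer than $2^{2md}$ ways. Therefore
$|\Test_m| \leq 16^{md}$.

Our first lemma compares $S(T)$ with the deterministic quantity
\[
\Phi(T) := \sum_{j,k}\Big( T_{jk} - \tfrac12 T_{jk}^2 \Big).
\]

\begin{lemma}
\label{LemChernoff}
With probability greater than $1-e^{-t}$,
\[
S(T) \geq \Phi(T) - \frac{8md+2t}{N}
\qquad\text{for all $m \geq 1$ and all $T \in \Test_m$.}
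\]
\end{lemma}

\noindent This is a Chernoff bound and a union bound; see
Appendix~\ref{AppChernoff}. The second lemma, proved in
Appendix~\ref{AppRound}, does not involve the sample.

\begin{lemma}
\label{LemRound}
If $\|\Gamma\|_\infty \leq 1$ and $m \geq 1 + \mn{\Gamma}{1}/(\eta d)$,
then there is a random element $T$ of $\Test_m$ such that
\[
\text{\rm (a)}\;\; \E[T_{jk}] \leq \Gamma_{jk}^2 \text{ for all } j,k,
\qquad\quad
\text{\rm (b)}\;\; \E[\Phi(T)] \geq \frac{\mn{\Gamma}{F}^2}{\pi^2}
- 2\eta^2d^2m .
\]
\end{lemma}

\subsection{Averaging over the test matrices}

Fix a sample for which the conclusion of Lemma~\ref{LemChernoff} holds.
Given any $\Gamma$ with $\|\Gamma\|_\infty = 1$, let $m$ be the smallest
integer allowed in Lemma~\ref{LemRound}, so that
$m \leq 2 + \frac12\mn{\Gamma}{1}\sqrt{N/d}$. Take expectations over the
random test matrix alone. Since $S$ is linear and monotone, and
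$2\eta^2d^2m = 8md/N$, we get
\[
S(\Gamma\circ\Gamma) \;\geq\; \E[S(T)]
\;\geq\; \E[\Phi(T)] - \frac{8md+2t}{N}
\;\geq\; \frac{\mn{\Gamma}{F}^2}{\pi^2} - \frac{16md+2t}{N}.
\]
Inserting the bound on $m$ gives~\eqref{EqnGoal}, and
Theorem~\ref{ThmRSC} is proved. \qed

\section{Discussion}
\label{SecDiscuss}

We have derived restricted strong convexity for weighted matrix
completion from a scalar tail bound and a rounding argument. The
product form of the sampling distribution served only to pass from
$\Delta$ to $\Gamma$: inequality~\eqref{EqnGoal} holds, with the same
proof, for any sampling distribution with $p_{jk} \geq p > 0$.

Like the theorem of~\cite{NW}, our bound is one-sided. Its leading
constant is $1/\pi^2$, so it does not recover the two-sided estimate
with leading constant one in~\cite{Wai19}. We have also not revisited
the bound on the noise term or the minimax lower bound of~\cite{NW},
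which are independent of the RSC theorem. It would be interesting to
know whether the noise term can be handled by an equally short rounding
argument.

\appendix

\section{Proof of Lemma~\ref{LemChernoff}}
\label{AppChernoff}

Fix $T \in \Test_m$. Its entries lie in $[-1,1]$, so the independent
variables $Z_i := p\,T_{j(i)k(i)}/(2p_{j(i)k(i)})$ satisfy
\[
|Z_i| \leq \frac12, \qquad
\E[Z_i] = \frac p2 \sum_{j,k} T_{jk}, \qquad
\E[Z_i^2] = \frac{p^2}{4}\sum_{j,k}\frac{T_{jk}^2}{p_{jk}}
\leq \frac p4 \sum_{j,k} T_{jk}^2 .
\]
As $e^{-z} \leq 1 - z + z^2$ for $|z| \leq 1$, we have
$\E[e^{-Z_i}] \leq 1 - p\,\Phi(T)/2 \leq e^{-p\,\Phi(T)/2}$. Multiplying
over $i$, and noting that $\sum_i Z_i = N S(T)/2$, we find
\[
\E\Big[\exp\Big(\frac N2\big(\Phi(T) - S(T)\big)\Big)\Big] \leq 1 .
\]
By Markov's inequality, the asserted bound fails for this $T$ with
probability at most $e^{-4md-t}$. Since $16/e^4 < 1/2$ and $d \geq 1$,
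the total failure probability is at most
$e^{-t}\sum_{m \geq 1}(16/e^4)^{md} < e^{-t}$. \qed

\section{Proof of Lemma~\ref{LemRound}}
\label{AppRound}

\paragraph{Choosing the labels:}
Take a singular value decomposition $\Gamma = \sum_s \sigma_s u_sv_s^T$
and independent standard normal variables $z_s$. The jointly Gaussian
vectors $g := \sum_s \sqrt{\sigma_s}\,z_su_s$ and
$h := \sum_s \sqrt{\sigma_s}\,z_sv_s$ satisfy $\E[gh^T] = \Gamma$, and
the variances of their $2d$ coordinates add up to $2\mn{\Gamma}{1}$.
Round each variance up to a positive integer multiple of $\eta$. The
total is then at most $2\mn{\Gamma}{1} + 2d\eta \leq 2md\eta$, and we
increase one of the multiples until it equals $2md\eta$. Call the
resulting values $\eta a_j$ and $\eta b_k$, so that~\eqref{EqnBudget}
holds. By adding independent centered Gaussian noise to each coordinate
of $g$ and $h$, we arrange that
\[
\E[g_j^2] = \eta a_j, \qquad \E[h_k^2] = \eta b_k, \qquad
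\E[g_jh_k] = \Gamma_{jk}.
\]
Now draw $m$ independent copies of $(g,h)$. Let $x_j$ list the $m$
signs of $g_j$, and let $w_k$ list the $m$ signs of $h_k$. These labels
define a random $T \in \Test_m$. The matrix $V$ is not random.

\paragraph{Mean and variance:}
The pair $(g_j,h_k)$ has correlation
$\rho = \Gamma_{jk}/(\eta\sqrt{a_jb_k})$. After normalization, it is
distributed as the inner products of a standard Gaussian vector in the
plane with two unit vectors at angle $\arccos\rho$. By rotation
invariance, the two signs differ with probability $(\arccos\rho)/\pi$,
whence $\E[\sign(g_j)\sign(h_k)] = \frac2\pi\arcsin\rho$. The entry
$H_{jk}$ is $\eta\sqrt{a_jb_k}$ times an average of $m$ independent
copies of this product of signs. Since
$|\rho| \leq |\arcsin\rho| \leq \frac\pi2|\rho|$, its mean $\mu_{jk}$
and its variance satisfy
\begin{equation}
\label{EqnMoments}
\frac2\pi\,|\Gamma_{jk}| \leq |\mu_{jk}| \leq |\Gamma_{jk}| \leq 1,
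\qquad
\E[(H_{jk}-\mu_{jk})^2] \leq V_{jk}.
\end{equation}

\paragraph{Verifying (a) and (b):}
Fix an entry and drop the subscripts. Write $T = A - B$, where
$A := \min\{H^2,1\}$ and $B := \min\{V,1\}$. By~\eqref{EqnMoments},
\[
\E[A] \leq \min\{\mu^2+V,\,1\} \leq \Gamma^2 + B,
\]
which is (a). In the other direction, $|\mu| \leq \sqrt A + |H-\mu|$:
this is the triangle inequality if $|H| \leq 1$, and follows from
$|\mu| \leq 1$ otherwise. Squaring and taking expectations gives
$\mu^2 \leq 2\,\E[A] + 2V$. Since $T^2 \leq |T| \leq A+B$ and
$B \leq V$,
\[
\E\Big[T - \frac{T^2}{2}\Big] \geq \frac{\E[A]}{2} - \frac{3V}{2}
\geq \frac{\mu^2}{4} - 2V \geq \frac{\Gamma^2}{\pi^2} - 2V .
\]
Summing over all entries proves (b), because~\eqref{EqnBudget} implies
\[
\sum_{j,k} V_{jk}
= \frac{\eta^2}{m}\Big(\sum_j a_j\Big)\Big(\sum_k b_k\Big)
\leq \frac{\eta^2}{m}\,(md)^2 = \eta^2d^2m .
\]
This completes the proof. \qed

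\end{document}
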